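\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\scrR}{\mathcal{R}}
\newcommand{\scrY}{\mathcal{Y}}
\newcommand{\vecq}{\boldsymbol{q}}
\newcommand{\vecr}{\boldsymbol{r}}
\newcommand{\vecv}{\boldsymbol{v}}
\newcommand{\vecw}{\boldsymbol{w}}
\newcommand{\vecxi}{\boldsymbol{\xi}}
\newcommand{\vecom}{\boldsymbol{\omega}}
\newcommand{\bn}{\mathbf{0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wdelta}{\widetilde\delta}
\newcommand{\bs}{\backslash}
\newcommand{\matr}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
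\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}
\newcommand{\cmatr}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}
\newcommand{\scmatr}[2]{\bigl(\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\bigr)}

\title[A short proof of effective equidistribution]{A short proof of the Str\"ombergsson--Vishe equidistribution theorems for $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the quotient of $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$ by the lattice
$\Gamma(N)\ltimes(\Z^2)^{\oplus k}$. Str\"ombergsson and Vishe proved effective equidistribution
for two families of lifts of closed horocycles to $X$. We give a short proof of both theorems,
with no loss in the error terms and under weaker assumptions on the test functions.
Both are deduced from one formula for the Fourier coefficients of the test function along a closed orbit.
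The only deep input is Weil's bound for classical Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Ratner's theorems \cite{Ratner1}, \cite{Ratner2} describe the limit distribution of unipotent orbits
in homogeneous spaces, but they give no rate of convergence.
For the group $\SL(2,\R)\ltimes\R^2$, polynomial rates were found by Str\"ombergsson \cite{S}
and by Browning and Vinogradov \cite{BV}.
Str\"ombergsson and Vishe \cite{SV} went on to treat two families of orbits for
\begin{align*}
G=\SL(2,\R)\ltimes(\R^2)^{\oplus k},
\end{align*}
and applied their result to the values of an inhomogeneous quadratic form of signature $(2,2)$.
Later work includes that of Kim \cite{Kim} on $\SL(d,\R)\ltimes\R^d$, and that of
Str\"ombergsson, S\"odergren and Vishe \cite{SSV} on more general orbits for $G$.
In this paper we give a simpler proof of the two main theorems of \cite{SV}.

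The setting is as follows. Write $G'=\SL(2,\R)$. An element of $G$ is a pair $(M,\vecv)$, where $M\in G'$ and
$\vecv=\scmatr{\vecv_1}{\vecv_2}$ with $\vecv_1,\vecv_2\in\R^k$, and
\begin{align*}
(M,\vecv)(M',\vecv')=(MM',\vecv+M\vecv'),\qquad
\matr abcd\cmatr{\vecv_1}{\vecv_2}=\cmatr{a\vecv_1+b\vecv_2}{c\vecv_1+d\vecv_2}.
\end{align*}
We identify $M\in G'$ with $(M,\bn)$. For $N\geq1$ let $\Gamma(N)$ be the kernel of reduction modulo $N$
on $\SL(2,\Z)$. Put
\begin{align*}
\Gamma=\Gamma(N)\ltimes\Z^{2k},\quad X=\Gamma\bs G,\quad
u(x)=\matr1x01,\quad a(y)=\matr{\sqrt y}00{1/\sqrt y},
\end{align*}
and let $\mu_X$ be the $G$-invariant probability measure on $X$.
For $\vecxi=\scmatr{\vecxi_1}{\vecxi_2}\in\R^{2k}$ and $y>0$, the quantity to be estimated is
\begin{align*}
E(f,h;\vecxi,y)=\int_\R f\bigl(\Gamma(1_2,\vecxi)u(x)a(y)\bigr)h(x)\,dx-\int_Xf\,d\mu_X\int_\R h\,dx.
\end{align*}
The qualitative result in the background, which we shall not use, is the following consequence of Ratner's work;
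cf.\ \cite[Thm.\ 3]{DMS} and \cite[Thm.\ 1.4]{Shah}. Scalar products in $\R^k$ are denoted by juxtaposition.

\begin{thm}\label{INEFF}
Suppose that $(\vecr\vecxi_1,\vecr\vecxi_2)\notin\Z^2$ for every non-zero $\vecr\in\Z^k$.
Then $E(f,h;\vecxi,y)\to0$ as $y\to0$, whenever $f$ is bounded and continuous and $h\in\rL^1(\R)$.
\end{thm}

To state the effective versions we recall the norms of \cite{SV}. The height of $(M,\vecv)$ in the cusp is
\begin{align*}
\scrY(M,\vecv)=\max_{\gamma\in\SL(2,\Z)}\operatorname{Im}\gamma M(i)\geq\sqrt3/2.
\end{align*}
Fix a basis of left invariant vector fields on $G$. For $f\in\rC^m(X)$ and $h\in\rC^n(\R)$ put
\begin{align*}
\|f\|_{\rC^m_\alpha}=\sum_{D}\sup_X\scrY^\alpha|Df|,\qquad
S_{p,b,n}(h)=\sum_{j=0}^n\bigl\|(1+|x|)^bh^{(j)}(x)\bigr\|_{\rL^p},
\end{align*}
where $D$ ranges over the monomials of degree at most $m$ in the basis.
The functions with $\|f\|_{\rC^m_\alpha}<\infty$ form the space $\rC^m_\alpha(X)$.
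Let $\langle x\rangle=\operatorname{dist}(x,\Z)$. For $\beta>k$, $\vecom\in\R^k$ and $T>0$, the two majorants of \cite{SV} are
\begin{align*}
\delta_{\beta,\vecom}(T)&=\sum_{\vecr\in\Z^k\setminus\{\bn\}}\|\vecr\|^{-\beta}\sum_{j=1}^\infty
\frac{1+\log^+\bigl(T\langle j\vecr\vecom\rangle/j\bigr)}{j^2+Tj\langle j\vecr\vecom\rangle},
\\
\wdelta_{\beta,\vecom}(T)&=\sum_{\vecr\in\Z^k\setminus\{\bn\}}\|\vecr\|^{-\beta}\sum_{j=1}^\infty
\frac{1}{j^2+Tj\langle j\vecr\vecom\rangle}.
\end{align*}
Keeping a single term with $\|\vecr\|=j=1$ shows that
\begin{align}\label{LOWER}
(1+T)^{-1}\leq\wdelta_{\beta,\vecom}(T)\leq\delta_{\beta,\vecom}(T).
\end{align}

In the next two theorems $k,N\geq1$ and $\beta\geq k+1$ are integers, $\alpha=(\beta-1)/2$, and $\ve>0$.
The implied constants depend on $k,N,\beta,\ve$ alone.

\begin{thm}\label{THM1}
\emph{[The case $\vecxi_1=\bn$.]}
Let $f\in\rC^{\beta+4}_\alpha(X)$, and let $h\in\rC^1(\R)$ satisfy $S_{\infty,2+\ve,1}(h)<\infty$.
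Then for all $\vecxi_2\in\R^k$ and $y>0$,
\begin{align*}
E\bigl(f,h;\scmatr{\bn}{\vecxi_2},y\bigr)\ll\|f\|_{\rC^{\beta+4}_\alpha}\,S_{\infty,2+\ve,1}(h)
\Bigl(\delta_{\beta,\vecxi_2}(y^{-\frac12})+y^{\frac14-\ve}\Bigr).
\end{align*}
\end{thm}

\begin{thm}\label{THM2}
\emph{[The case $\vecxi_2=\bn$.]}
Let $f\in\rC^{\beta+2}_\alpha(X)$, and let $h\in\rC^2(\R)$ satisfy $S_{1,0,2}(h)<\infty$.
Then for all $\vecxi_1\in\R^k$ and $y>0$,
\begin{align*}
E\bigl(f,h;\scmatr{\vecxi_1}{\bn},y\bigr)\ll\|f\|_{\rC^{\beta+2}_\alpha}\,S_{1,0,2}(h)
\Bigl(\wdelta_{\beta,\vecxi_1}(y^{-\frac12})+y^{\frac14-\ve}\Bigr).
\end{align*}
\end{thm}

These statements contain Theorems 1.2 and 1.3 of \cite{SV}. The cusp exponent $\alpha$ is the same there, while the
numbers of derivatives of $f$ are $3(\beta+k+1)$ and $3(\beta+k)+2$. Moreover, the first theorem is stated in \cite{SV} with
$S_{\infty,2+\ve,2}(h)$, and the second with $\delta$ in place of $\wdelta$.
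The application to quadratic forms is derived from the first theorem in \cite[Sec.\ 9]{SV}, and we do not revisit it.

The proof in \cite[Sec.\ 4--8]{SV} begins by expanding $f$ in a Fourier series on the torus fibre and sorting the frequencies into
$\SL(2,\Z)$-orbits. The non-zero orbits are of two types, and each type needs its own argument in each theorem,
so that there are four estimates in all. The zero frequency is handled by effective equidistribution of horocycles,
together with a spectral gap. The later result \cite[Thm.\ 1.2]{SSV} allows every $\vecxi$, a generality which we do not attempt.
Its proof also uses the fibrewise expansion and horocycle equidistribution, and in addition the delta symbol form of the circle method.
It does not contain the theorems of \cite{SV}: it requires much stronger norms on $f$ and $h$,
and its majorant has weights $\tau(j)j^{-3/2}$ in place of $j^{-2}$, where $\tau$ is the divisor function.

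Our proof has three steps. In Section \ref{PARTSEC} we cut $f$ off to a Siegel set \emph{before} any Fourier expansion.
This removes the need to classify the frequencies, and it reduces the analysis in the cusp to two derivative bounds.
In Sections \ref{FOURIERSEC}--\ref{CANCELSEC} we take $\vecxi_2=\bn$, so that the orbit is closed, and study the Fourier coefficients
of $f$ \emph{along the orbit}. The zeroth coefficient gives the main term and the Diophantine majorant, by M\"obius inversion.
The other coefficients are small for every $\vecxi_1$, by Weil's bound.
In Section \ref{PROOFSEC} we deduce both theorems. For Theorem \ref{THM2} this is immediate.
Theorem \ref{THM1} needs no further arithmetic, because $\smatr0{-1}10$ carries an orbit with $\vecxi_1=\bn$
very close to the surface swept out by closed orbits with $\vecxi_2=\bn$.

Several ingredients are taken from earlier work. The combination of Fourier analysis with Weil's bound in this problem is due to
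Str\"ombergsson \cite{S}, and M\"obius inversion leads to the same sums over $j$ in \cite[Lemma 9.2]{S} and \cite[Lemma 7.8]{SV}.
A partition of unity on the base is used, within a different method, by Kim \cite{Kim}.
The unfolding in Section \ref{FOURIERSEC} is the classical computation of the Fourier coefficients of a Poincar\'e series;
cf.\ \cite[Ch.\ 14]{IK}. Comparing a horocycle with closed horocycles after a modular substitution is a known device (cf.\ \cite{SU}),
and our use of $\smatr0{-1}10$ is the geometric counterpart of a permutation of matrix entries in \cite[Sec.\ 8.1]{SV}.
Finally, Lemma \ref{BERNLEM} is a version of Bernstein's classical argument for absolute convergence of Fourier series,
and serves the same purpose as \cite[Lemma 6.4]{SV}.

\section{Some notation}

We write $e(x)=e^{2\pi ix}$, $\wh W(\lambda)=\int_\R W(s)e(-\lambda s)\,ds$ and $\TT=\R/\Z$, and $\mu$ is the M\"obius function.
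From now on $k,N,\beta,\alpha$ are as in the theorems, and we abbreviate $\|f\|_m=\|f\|_{\rC^m_\alpha}$.
Implied constants may depend on $k,N,\beta$, and on the small parameters $\ve,\eta$ when these occur.

A function on $X$ is regarded as a left $\Gamma$-invariant function $f(M;\vecv_1,\vecv_2)$ on $G$;
it is $\Z^k$-periodic in $\vecv_1$ and in $\vecv_2$. For $R\in\SL(2,\Z)$ put $f_R(g)=f(R^{-1}g)$.
As $R$ normalizes $\Gamma$, this is again a function on $X$, with the same norms and the same integral as $f$.

Every $M\in G'$ has a unique expression
\begin{align}\label{COORD}
M=u(s)\matr{p/\rho^2}{-t/\rho^2}tp,\qquad\text{where }\:\rho=\sqrt{t^2+p^2}>0,
\end{align}
and we use $(s,t,p)$ as co-ordinates on $G'$. Note that $M(i)=s+i\rho^{-2}$.
The measure $dM=ds\,dt\,dp$ is a Haar measure, for which $\SL(2,\Z)$ has covolume $\pi^2/6$.
The index of $\Gamma(N)$ is $N^3\prod_{\ell\mid N}(1-\ell^{-2})$, with $\ell$ running over primes.
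Hence the covolume $V$ of $\Gamma(N)$ satisfies
\begin{align}\label{VOL}
\frac1V=\frac1{N^3}\sum_{\substack{j\geq1\\(j,N)=1}}\frac{\mu(j)}{j^2}.
\end{align}

We use Poisson summation in the following form. If $W\in\rC^2_c(\R)$, $c\neq0$, $\vartheta\in\R$, $a_1\in\Z$ and $Q\in\Z^+$, then
\begin{align}\label{POISSON}
\sum_{a\equiv a_1\bmod Q}W\Bigl(\frac ac\Bigr)e(a\vartheta)
=\frac{|c|}Q\sum_{l\in\Z}e\Bigl(\frac{la_1}Q\Bigr)\,\wh W\Bigl(\frac cQ(l-Q\vartheta)\Bigr).
\end{align}
Weil's bound (\cite{Weil}, \cite[Cor.\ 11.12]{IK}) states that for all $l,n\in\Z$ and $Q\in\Z^+$,
\begin{align}\label{WEIL}
|S(l,n;Q)|\leq\tau(Q)\,(l,n,Q)^{\frac12}Q^{\frac12},\quad\text{where }\:
S(l,n;Q)=\sum_{\substack{a\bmod Q\\(a,Q)=1}}e\Bigl(\frac{la+n\overline a}Q\Bigr)
\end{align}
and $\overline a$ is the inverse of $a$ modulo $Q$.

\section{Cutting off the test function}\label{PARTSEC}

We first construct a partition of unity. The coprimality condition in the lemma will ensure that only classical Kloosterman sums arise.

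\begin{lem}\label{PARTLEM}
There exist a finite set $\scrR\subset\SL(2,\Z)$, all of whose elements have upper left entry coprime to $N$,
and a function $\psi(s,t,p)$ in $\rC_c^\infty(\R^3)$ vanishing for $\rho\geq3$, such that
\begin{align}\label{PART}
\sum_{R\in\scrR}\,\sum_{\gamma\in R\Gamma(N)}\psi(\gamma M)=1\qquad\text{for all }\:M\in G',
\end{align}
the sum being locally finite.
\end{lem}

\begin{proof}
For each class in $(\Z/N\Z)^2$ containing a primitive vector, put into $\scrR$ one matrix
$R=\smatr{a_0}{b_0}{c_0}{d_0}\in\SL(2,\Z)$ whose bottom row lies in that class.
We can arrange that $(a_0,N)=1$ by replacing $R$ with $u(l)R$, where $l$ is the product of the primes dividing $N$ but not $a_0$.
If $\gamma\in\SL(2,\Z)$ and $R$ have congruent bottom rows, then $\gamma R^{-1}\equiv u(l)\bmod N$ for some $l$.
Hence the matrices in the disjoint union $\bigsqcup_{R\in\scrR}R\Gamma(N)$ having any given primitive bottom row
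form exactly one coset $u(N\Z)\gamma$.

Choose $\kappa\in\rC_c^\infty(\R)$ with $\sum_{l\in\Z}\kappa(s+Nl)=1$ for all $s$, and a smooth $\chi:\R^2\to[0,1]$
with $\chi(t,p)=1$ for $\rho\leq2$ and $\chi(t,p)=0$ for $\rho\geq3$. The function
\begin{align*}
\Theta(M)=\sum_{(c,d)\in\Z^2\text{ primitive}}\chi\bigl((c,d)M\bigr)
\end{align*}
is smooth and left $\SL(2,\Z)$-invariant. We have $\Theta\geq2$, since a unimodular lattice has a primitive vector of length at most $2$.
If $\rho<\frac13$, then every vector in $\Z^2M$ which is not a multiple of $(t,p)$ has length at least $\rho^{-1}>3$, so that $\Theta(M)=2$.
Therefore $\psi=\kappa(s)\chi(t,p)/\Theta$ equals $\kappa(s)/2$ for $\rho<\frac13$, and extends to a function in $\rC_c^\infty(\R^3)$.
Summing first over each coset $u(N\Z)\gamma$ and then over the bottom rows gives \eqref{PART}.
\end{proof}

Given $f$ on $X$, define $F_R(M;\vecv_1,\vecv_2)=\psi(M)f_R(M;\vecv_1,\vecv_2)$.
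Since $f_R(\gamma g)=f(g)$ for $\gamma\in R\Gamma(N)$, the lemma gives
\begin{align}\label{POINCARE}
f(g)=\sum_{R\in\scrR}\,\sum_{\gamma\in R\Gamma(N)}F_R(\gamma g).
\end{align}
Let $I_R$ be the integral of $F_R$ over $G'\times\TT^{2k}$ with respect to $dM\,d\vecv$.
Integrating \eqref{POINCARE} over $\TT^{2k}$ and then over $\Gamma(N)\bs G'$, we get
\begin{align}\label{MEAN}
\sum_{R\in\scrR}I_R=V\int_Xf\,d\mu_X.
\end{align}

\begin{lem}\label{DERLEM}
Suppose that $\|f\|_{\beta+2}\leq1$. Then, with $\nu$ denoting a multi-index,
\begin{align}
\label{DER1}
\partial_s^j\partial_{\vecv_1}^\nu F_R&\ll1&&(j\leq2,\ |\nu|\leq\beta),
\\\label{DER2}
\partial_{\vecv_2}^\nu\partial_tF_R&\ll\rho^{\beta-2-|\nu|}&&(|\nu|\leq\beta+1).
\end{align}
\end{lem}

\begin{proof}
The partial derivatives of $\psi$ are bounded, so it suffices to estimate those of $f_R$ in the region $s\ll1$, $\rho\leq3$.
Since $\scrY\geq\rho^{-2}$, all left invariant derivatives $Df_R$ of order at most $\beta+2$ are $\ll\rho^{2\alpha}=\rho^{\beta-1}$.

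We have $(M,\vecv)(M',\bn)=(MM',\vecv)$ and $(M,\vecv)(1_2,\vecw)=(M,\vecv+M\vecw)$.
Thus $\partial_s$ and $\partial_t$ are combinations of fixed left invariant vector fields,
the coefficients being entries of $M^{-1}\partial_sM$ and $M^{-1}\partial_tM$.
For a derivative in a co-ordinate of $\vecv_1$ (resp.\ $\vecv_2$), the coefficients are the entries of the first (resp.\ second) column of $M^{-1}$.
By \eqref{COORD},
\begin{align*}
M^{-1}=\matr p{t/\rho^2-sp}{-t}{p/\rho^2+st},\qquad M^{-1}\partial_sM=\matr{pt}{p^2}{-t^2}{-pt},
\end{align*}
while $M^{-1}\partial_tM$ is independent of $s$ and homogeneous of degree $-1$ in $(t,p)$.
So the coefficients of $\partial_s$ and $\partial_{\vecv_1}$ are bounded and depend only on $t$ and $p$, which gives \eqref{DER1}.
Those of $\partial_t$ and $\partial_{\vecv_2}$ are $\ll\rho^{-1}$ and do not depend on $\vecv_2$, which gives \eqref{DER2}.
\end{proof}

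\section{Fourier decomposition along the closed orbit}\label{FOURIERSEC}

Fix $\vecom\in\R^k$. For $x\in\R$ and $T>0$ put
\begin{align*}
\phi_f(x,T)=f\bigl(u(x)a(T^{-2});\vecom,\bn\bigr).
\end{align*}
This function has period $N$ in $x$, because $u(N)$ lies in $\Gamma$ and fixes $\scmatr{\vecom}{\bn}$. Thus
\begin{align}\label{FOURIER}
\phi_f(x,T)=\sum_{n\in\Z}A_n(f,T)e\Bigl(\frac{nx}N\Bigr),\quad
A_n(f,T)=\frac1N\int_0^N\phi_f(x,T)e\Bigl(-\frac{nx}N\Bigr)dx.
\end{align}
For $f\in\rC^2(X)$ the series converges absolutely, uniformly for $T$ in compact subsets of $\R_{>0}$.

We always write $R=\smatr{a_0}{b_0}{c_0}{d_0}$ for an element of $\scrR$.
Given $R$, $T$, an integer $c\neq0$, $p\in\R$ and $\vecq\in\Z^k$, define
\begin{align*}
W_{\vecq}(s)=\int_{\TT^k}F_R\Bigl(s-\frac p{t\rho^2},t,p;\vecv_1,c\vecom\Bigr)e(-\vecq\vecv_1)\,d\vecv_1,
\qquad\text{with }\:t=\frac cT.
\end{align*}
This function is supported in an interval of bounded length.
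If $\|f\|_{\beta+2}\leq1$, then \eqref{DER1} and integration by parts give
\begin{align}\label{WHAT}
\wh W_{\vecq}(\lambda)\ll(1+\|\vecq\|)^{-\beta}(1+\lambda^2)^{-1},
\end{align}
uniformly in the suppressed parameters $R,T,c,p,\vecom$.

\begin{lem}\label{UNFOLDLEM}
For $f\in\rC^{\beta+2}_\alpha(X)$, $T>3$ and $n\in\Z$, we have
\begin{align}\label{UNFOLD}
A_n(f,T)=\frac1N\sum_{R\in\scrR}\sum_{\substack{c\equiv c_0\bmod N\\0<|c|\leq3T}}\frac1{|c|T}
\int_{-3}^3e\Bigl(-\frac{np}{cNT}\Bigr)\sum_{\vecq\in\Z^k}U_{n,\vecq}\,dp,
\end{align}
where
\begin{align}\label{UDEF}
U_{n,\vecq}=\sum_{\substack{a\equiv a_0\bmod N\\(a,c)=1}}W_{\vecq}\Bigl(\frac ac\Bigr)\,e\Bigl(a\vecq\vecom+\frac{nd}{cN}\Bigr),
\end{align}
and $d\bmod cN$ is determined by requiring $\smatr abcd\in R\Gamma(N)$ for some $b$.
\end{lem}

\begin{proof}
Insert \eqref{POINCARE} in the definition of $A_n$, and combine the integral over $[0,N]$ with the sum over each coset $\gamma u(N\Z)$.
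With $\gamma=\smatr abcd$ running over $R\Gamma(N)/u(N\Z)$, this gives
\begin{align*}
A_n(f,T)=\frac1N\sum_{R\in\scrR}\sum_\gamma\int_\R
F_R\left(\matr{a/T}{(ax+b)T}{c/T}{(cx+d)T};a\vecom,c\vecom\right)e\Bigl(-\frac{nx}N\Bigr)dx.
\end{align*}
A coset is determined by its first column. Every coprime pair $a\equiv a_0$, $c\equiv c_0\bmod N$ occurs,
since any $\gamma\in\SL(2,\Z)$ with this first column satisfies $R^{-1}\gamma\equiv u(l)\bmod N$ for some $l$.
The terms with $c=0$ have $\rho=T>3$ and hence vanish, as do those with $|c|>3T$.
In the remaining terms substitute $p=(cx+d)T$, so that $x=-d/c+p/(cT)$.
Comparing first columns with \eqref{COORD} shows that the matrix above has co-ordinates $t=c/T$ and $s=a/c-p/(t\rho^2)$.
Expanding $F_R$ in its Fourier series in $\vecv_1$, which converges absolutely since $\beta>k$, we obtain \eqref{UNFOLD}.
\end{proof}

\section{The leading term}\label{LEADSEC}

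\begin{prop}\label{ZEROPROP}
For $f\in\rC^{\beta+2}_\alpha(X)$, $\vecom\in\R^k$ and $T>0$,
\begin{align*}
A_0(f,T)=\int_Xf\,d\mu_X+O\bigl(\|f\|_{\beta+2}\,\wdelta_{\beta,\vecom}(T)\bigr).
\end{align*}
\end{prop}

\begin{proof}
We may assume that $\|f\|_{\beta+2}\leq1$, and by \eqref{LOWER} also that $T>3$. For $1\leq j\leq3T$ put
\begin{align*}
\Delta_j=\sum_{\vecr\in\Z^k\setminus\{\bn\}}\|\vecr\|^{-\beta}\min\Bigl(\frac Tj,\frac1{\langle jN\vecr\vecom\rangle}\Bigr).
\end{align*}
Then $\Delta_j\geq\frac13$, and comparison with the terms of index $jN$ in $\wdelta_{\beta,\vecom}(T)$ gives
\begin{align}\label{DELTASUM}
\sum_{j\leq3T}\frac{\Delta_j}{jT}\leq2N^2\,\wdelta_{\beta,\vecom}(T).
\end{align}

Take $n=0$ in \eqref{UDEF}, and detect the condition $(a,c)=1$ by $\sum_{j\mid(a,c)}\mu(j)$.
Since $(a_0,N)=1$, only $j$ coprime to $N$ occur. For such $j$, the conditions $j\mid a$ and $a\equiv a_0\bmod N$ define one class $a_1\bmod jN$.
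Likewise the conditions $j\mid c$ and $c\equiv c_0\bmod N$ define one class $\scrP$ modulo $jN$.
Using \eqref{POISSON} with $Q=jN$ in \eqref{UNFOLD}, we obtain
\begin{align}\label{AZERO}
A_0(f,T)=\frac1{N^2}\sum_{R\in\scrR}\sum_{\substack{j\leq3T\\(j,N)=1}}\frac{\mu(j)}{jT}\,\Sigma_{R,j},
\end{align}
where
\begin{align*}
\Sigma_{R,j}=\sum_{\vecq\in\Z^k}\sum_{l\in\Z}e\Bigl(\frac{la_1}{jN}\Bigr)\sum_{\substack{c\in\scrP\\0<|c|\leq3T}}
\int_{-3}^3\wh W_{\vecq}\Bigl(\frac c{jN}(l-jN\vecq\vecom)\Bigr)\,dp.
\end{align*}
We claim that
\begin{align}\label{CLAIM}
\Sigma_{R,j}=\frac T{jN}I_R+O(\Delta_j).
\end{align}
This implies the proposition. Indeed, the error terms contribute $O(\wdelta_{\beta,\vecom}(T))$ to \eqref{AZERO}, by \eqref{DELTASUM}.
The main terms contribute $\int_Xf\,d\mu_X+O(T^{-1})$, by \eqref{VOL} and \eqref{MEAN}, and $T^{-1}\ll\wdelta_{\beta,\vecom}(T)$ by \eqref{LOWER}.

To prove \eqref{CLAIM}, consider first a term with $(\vecq,l)\neq(\bn,0)$, and put $\vartheta=l-jN\vecq\vecom$.
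Writing $|c|=jm$ and using \eqref{WHAT}, we see that this term is
\begin{align*}
\ll(1+\|\vecq\|)^{-\beta}\sum_{1\leq m\leq3T/j}\frac1{1+m^2\vartheta^2}
\ll(1+\|\vecq\|)^{-\beta}\min\Bigl(\frac Tj,\frac1{|\vartheta|},\frac1{\vartheta^2}\Bigr).
\end{align*}
The terms with $|\vartheta|\geq\frac12$ therefore add up to $O(1)$. If $|\vartheta|<\frac12$, then $\vecq\neq\bn$,
the integer $l$ is determined by $\vecq$, and $|\vartheta|=\langle jN\vecq\vecom\rangle$. These terms add up to $O(\Delta_j)$.

In the term $(\vecq,l)=(\bn,0)$ we expand in a Fourier series in $\vecv_2$. The term becomes
\begin{align}\label{ZEROZERO}
\sum_{\vecr\in\Z^k}\,\sum_{c\in\scrP\setminus\{0\}}\Phi_{\vecr}\Bigl(\frac cT\Bigr)e(c\vecr\vecom),
\end{align}
where
\begin{align*}
\Phi_{\vecr}(t)=\int_{\R^2}\int_{\TT^{2k}}F_R(s,t,p;\vecv_1,\vecv_2)e(-\vecr\vecv_2)\,d\vecv\,ds\,dp.
\end{align*}
The function $\Phi_{\vecr}$ is supported in $[-3,3]$ and is $\rC^1$ away from $0$. It is continuous at $0$ by dominated convergence.
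By \eqref{DER2} with $|\nu|=0$ and $|\nu|=\beta+1$, and polar co-ordinates in the $(t,p)$-plane, its total variation is
\begin{align*}
\int_\R|\Phi_{\vecr}'(t)|\,dt\ll\int_0^3\frac{\rho^{\beta-2}}{(1+\rho\|\vecr\|)^{\beta+1}}\,\rho\,d\rho\ll(1+\|\vecr\|)^{-\beta}.
\end{align*}
The same bound then holds for $\sup|\Phi_{\vecr}|$. So if $0\in\scrP$, we may include $c=0$ in \eqref{ZEROZERO} at a cost $O(1)$.
The sum of $e(c\vecr\vecom)$ over the elements of $\scrP$ in any subinterval of $[-3T,3T]$ is geometric, and is
$\ll\min(T/j,\langle jN\vecr\vecom\rangle^{-1})$. By partial summation, the terms with $\vecr\neq\bn$ in \eqref{ZEROZERO} thus contribute $O(\Delta_j)$.
The term $\vecr=\bn$ is a sum of the values of a function of bounded variation at points with spacing $jN/T$, and so equals
\begin{align*}
\frac T{jN}\int_\R\Phi_{\bn}(t)\,dt+O(1)=\frac T{jN}I_R+O(1).
\end{align*}
Since $\Delta_j\geq\frac13$, this proves \eqref{CLAIM}.
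\end{proof}

\section{Cancellation in the remaining coefficients}\label{CANCELSEC}

\begin{prop}\label{NONZEROPROP}
Fix $0<\eta<\frac12$. For $f\in\rC^{\beta+2}_\alpha(X)$, $\vecom\in\R^k$, $T>0$ and $n\neq0$,
\begin{align*}
A_n(f,T)\ll\|f\|_{\beta+2}\,|n|^\eta\,T^{\eta-\frac12}.
\end{align*}
\end{prop}

\begin{proof}
Since $|A_n|\leq\sup|f|$, we may again assume that $\|f\|_{\beta+2}\leq1$ and $T>3$.
In \eqref{UDEF} put $Q=|c|N$ and $n'=n\sgn c$. As $(a_0,N)=1$, the sum is over all $a\equiv a_0\bmod N$ which are coprime to $Q$.
From $ad=1+bc\equiv1+b_0c\bmod Q$ we get
\begin{align*}
e\Bigl(\frac{nd}{cN}\Bigr)=e\Bigl(\frac{n'\overline a}Q\Bigr)\,e\Bigl(\frac{nb_0\overline a}N\Bigr),
\end{align*}
and the last factor is the same for all these $a$. Applying \eqref{POISSON} to each class modulo $Q$ gives
\begin{align*}
|U_{n,\vecq}|\leq\frac1N\sum_{l\in\Z}|K(l)|\,\Bigl|\wh W_{\vecq}\Bigl(\frac cQ(l-Q\vecq\vecom)\Bigr)\Bigr|,
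\end{align*}
where
\begin{align*}
K(l)=\sum_{\substack{a\bmod Q,\ (a,Q)=1\\a\equiv a_0\bmod N}}e\Bigl(\frac{la+n'\overline a}Q\Bigr)
=\frac1N\sum_{j\bmod N}e\Bigl(-\frac{ja_0}N\Bigr)S(l+j|c|,n';Q).
\end{align*}
By \eqref{WEIL} and $\tau(Q)\ll Q^\eta$, we have $K(l)\ll|c|^{\frac12+\eta}(n,c)^{\frac12}$.
The arguments of $\wh W_{\vecq}$ have spacing $1/N$, so \eqref{WHAT} yields
$\sum_{\vecq}|U_{n,\vecq}|\ll|c|^{\frac12+\eta}(n,c)^{\frac12}$. Inserting this in \eqref{UNFOLD}, and writing $c=jm$ with $j=(n,c)$, we conclude that
\begin{align*}
A_n(f,T)\ll T^{\eta-1}\sum_{1\leq c\leq3T}\Bigl(\frac{(n,c)}c\Bigr)^{\frac12}
\leq T^{\eta-1}\sum_{j\mid n}\sum_{1\leq m\leq3T}m^{-\frac12}\ll|n|^\eta\,T^{\eta-\frac12}.
\end{align*}
This is the stated bound.
\end{proof}

\section{Deduction of the main theorems}\label{PROOFSEC}

Put $T=y^{-1/2}$ and $\eta=\frac14\min(\ve,1)$. Both theorems are trivial for $y>1$, by \eqref{LOWER} and the bound
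$|E|\leq2\sup|f|\,\|h\|_{\rL^1}$. We therefore assume that $y\leq1$, and note that then $T^{\eta-\frac12}\leq y^{\frac14-\ve}$.

\subsection{The case $\vecxi_2=\bn$}
Take $\vecom=\vecxi_1$. By \eqref{FOURIER},
\begin{align*}
E\bigl(f,h;\scmatr{\vecxi_1}{\bn},y\bigr)
=\Bigl(A_0(f,T)-\int_Xf\,d\mu_X\Bigr)\wh h(0)+\sum_{n\neq0}A_n(f,T)\,\wh h\Bigl(-\frac nN\Bigr).
\end{align*}
Since $\wh h(n/N)\ll S_{1,0,2}(h)(1+n^2)^{-1}$, Theorem \ref{THM2} follows from Propositions \ref{ZEROPROP} and \ref{NONZEROPROP}.
\hfill$\square$

\subsection{The case $\vecxi_1=\bn$}
We need one elementary fact.

\begin{lem}\label{BERNLEM}
Let $H\in\rC^1(\R)$ be supported in an interval of length $L$, and suppose that $|H|\leq1$ and $|H'|\leq Q$, where $Q\geq1$. Then
\begin{align*}
\sum_{n\neq0}|n|^\eta\,\bigl|\wh H(n/N)\bigr|\ll\bigl(L+L^{\frac12}\bigr)Q^{\frac12+\eta}.
\end{align*}
\end{lem}

\begin{proof}
Cut the interval into $\lceil L\rceil$ pieces of length at most $\min(L,1)$, and apply Bessel's inequality on each piece.
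This shows that the sequence $\wh H(n/N)$ has $\ell^2$-norm $\ll L+L^{1/2}$. The same argument applies to $H'/Q$, and so
\begin{align*}
\sum_{n\in\Z}\Bigl(1+\frac{n^2}{Q^2}\Bigr)\bigl|\wh H(n/N)\bigr|^2\ll\bigl(L+L^{\frac12}\bigr)^2.
\end{align*}
Now use Cauchy--Schwarz and $\sum_{n\neq0}|n|^{2\eta}(1+n^2/Q^2)^{-1}\ll Q^{1+2\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Normalize so that $\|f\|_{\beta+4}\leq1$ and $S_{\infty,2+\ve,1}(h)\leq1$.
For $x\neq0$ let $\sigma=\sgn x$ and $w=\sigma\smatr0{-1}10$. Direct multiplication gives
\begin{align*}
w\,u(x)a(y)=u(-1/x)\,a(y/x^2)\matr10{y/x}1,\qquad w\cmatr{\bn}{\vecxi_2}=\cmatr{-\sigma\vecxi_2}{\bn}.
\end{align*}
We have $f(g)=f_w(wg)$, and $f_w$ is bounded together with its left invariant derivatives. Hence, with $\vecom=-\sigma\vecxi_2$,
\begin{align*}
f\bigl(u(x)a(y);\bn,\vecxi_2\bigr)=\phi_{f_w}\bigl(-1/x,T|x|\bigr)+O\bigl(\min(1,y/|x|)\bigr).
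\end{align*}
The error is $\ll(y/|x|)^{1/2}$, so its integral against $h$ is $O(y^{1/2})$.
We treat the two half-lines separately, renaming $f_w$ as $f$ and $h(\sigma x)$ as $h(x)$.
As $\delta_{\beta,\vecom}=\delta_{\beta,\vecxi_2}$, it suffices to prove that for $\sigma=\pm1$,
\begin{align}\label{GOAL}
\int_0^\infty\Bigl(\phi_f(-\sigma/x,Tx)-\int_Xf\,d\mu_X\Bigr)h(x)\,dx\ll\delta_{\beta,\vecom}(T)+T^{\eta-\frac12}.
\end{align}

We insert the expansion \eqref{FOURIER}, beginning with $n=0$. For every $Z\geq0$,
\begin{align*}
\int_0^\infty\frac{dx}{(1+Zx)(1+x)^2}\leq\int_0^1\frac{dx}{1+Zx}+\frac1{1+Z}\ll\frac{1+\log^+Z}{1+Z}.
\end{align*}
Using Proposition \ref{ZEROPROP}, and then this bound term by term with $Z=T\langle j\vecr\vecom\rangle/j$, we get
\begin{align*}
\int_0^\infty\Bigl(A_0(f,Tx)-\int_Xf\,d\mu_X\Bigr)h(x)\,dx
\ll\int_0^\infty\frac{\wdelta_{\beta,\vecom}(Tx)}{(1+x)^2}\,dx\ll\delta_{\beta,\vecom}(T).
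\end{align*}

For the terms $n\neq0$, fix a real smooth function $\chi$ supported in $[1,2]$, with $\int_0^\infty\chi(x)^2\,dx/x=1$.
Their contribution to \eqref{GOAL} is $\int_0^\infty J(\lambda)\,d\lambda/\lambda$, where
\begin{align*}
J(\lambda)=\sum_{n\neq0}\int_0^\infty\chi(x/\lambda)^2A_n(f,Tx)\,e\Bigl(-\frac{\sigma n}{Nx}\Bigr)h(x)\,dx.
\end{align*}
Fix $\lambda>0$. If $Y$ is the left invariant vector field given by $\smatr{-1}001$, then
$x\partial_xA_n(f,Tx)=A_n(Yf,Tx)$. Apply Proposition \ref{NONZEROPROP} to $f$, $Yf$ and $Y^2f$.
It follows that $\chi(x/\lambda)A_n(f,Tx)$ and its first two derivatives with respect to $\log x$ are
$\ll|n|^\eta(T\lambda)^{\eta-\frac12}$. In that variable the support has length at most $\log2$, so Fourier inversion gives
\begin{align}\label{MELLIN}
\chi(x/\lambda)A_n(f,Tx)=\int_\R B_n(\theta)x^{i\theta}\,d\theta,\qquad
B_n(\theta)\ll\frac{|n|^\eta(T\lambda)^{\eta-\frac12}}{(1+|\theta|)^2}.
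\end{align}
Define $H_\theta$ by $H_\theta(1/x)=\chi(x/\lambda)x^{2+i\theta}h(x)$ for $x>0$, and $H_\theta=0$ on $\R_{\leq0}$.
Taking $1/x$ as the variable of integration, we find that
\begin{align}\label{JFORMULA}
J(\lambda)=\sum_{n\neq0}\int_\R B_n(\theta)\,\wh H_\theta(\sigma n/N)\,d\theta.
\end{align}
The function $H_\theta$ is supported in $[\frac1{2\lambda},\frac1\lambda]$. Since $|h(x)|+|h'(x)|\leq(1+|x|)^{-2-\ve}$,
and differentiation with respect to $1/x$ is $-x^2\partial_x$, we have
\begin{align*}
H_\theta\ll\frac{\lambda^2}{(1+\lambda)^{2+\ve}},\qquad
H_\theta'\ll\frac{\lambda^2}{(1+\lambda)^{2+\ve}}\,Q,\qquad\text{where }\:Q=(1+|\theta|)(1+\lambda)^2.
\end{align*}
Lemma \ref{BERNLEM}, with $L=1/\lambda$ and thus $L+L^{1/2}\ll\lambda^{-1}(1+\lambda)^{1/2}$, now gives
\begin{align*}
\sum_{n\neq0}|n|^\eta\,\bigl|\wh H_\theta(n/N)\bigr|\ll(1+|\theta|)^{\frac12+\eta}\,\lambda\,(1+\lambda)^{2\eta-\ve-\frac12}.
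\end{align*}
We combine this with \eqref{MELLIN} and \eqref{JFORMULA}. The integral over $\theta$ converges because $\eta\leq\frac14$, and we obtain
\begin{align*}
J(\lambda)\ll T^{\eta-\frac12}\,\lambda^{\frac12+\eta}(1+\lambda)^{2\eta-\ve-\frac12}.
\end{align*}
Since $3\eta<\ve$, it follows that $\int_0^\infty J(\lambda)\,d\lambda/\lambda\ll T^{\eta-\frac12}$.
This proves \eqref{GOAL}, and with it Theorem \ref{THM1}.
\end{proof}

\end{document}
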